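\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nf}{nf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
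\newcommand{\red}{\rightsquigarrow}

\begin{document}
\title{{\sc Rings of Abelian Groups under $\oplus$ and Hom\\ via $\lambda$-Calculus}
\footnotetext{Subject classification: primary 20K20, 20K30; secondary 03B40, 17A30.\\
Key words and phrases: homomorphism groups, generalized $E$-rings, realization theorems, linear $\lambda$-calculus.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized $E$-ring is the endomorphism ring of an abelian group $G$ with $\Hom(G,G)\cong G$. These rings are the subject of Problem 45 in Fuchs \cite{Fu}. Non-commutative examples, asked for by Schultz \cite{Sch}, were found in \cite{GS,GHS}. They solve one isomorphism in one unknown group. Here we determine which systems of such isomorphisms can be solved. Let $R$ be a ring, not necessarily associative. We show in ZFC that there are pairwise non-isomorphic abelian groups $G_a$ $(a\in R)$ with
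\[
G_a\oplus G_b\cong G_{a+b}\quad\text{and}\quad \Hom(G_a,G_b)\cong G_{ab}
\]
if and only if $a(bc)=b(ac)$ holds in $R$. In particular every commutative ring occurs. The same identity characterizes the binary operations that can be represented by $\Hom$ alone. It follows that an algorithm decides whether a finite system of isomorphisms and non-isomorphisms between iterated Hom-groups has a solution.

The groups are built from a linear $\lambda$-calculus whose types are the elements of $R$. The main new tool is a trace on this calculus with values in $R$, which tells the groups apart.
\end{abstract}

\section{Introduction to Hom-representations}

All groups are abelian. A {\em ring} is a group with a biadditive product; neither associativity nor a unit is assumed. We call a ring, or any set with a binary operation, {\em left commutative} if it satisfies
\begin{equation}\label{lc}
a(bc)=b(ac).
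\end{equation}

\begin{definition}
A {\em Hom-representation} of a ring $R$ is a family of pairwise non-isomorphic groups $G_a$ $(a\in R)$ such that $G_a\oplus G_b\cong G_{a+b}$ and $\Hom(G_a,G_b)\cong G_{ab}$ for all $a,b\in R$.
\end{definition}

Both $\Hom(A,\Hom(B,C))$ and $\Hom(B,\Hom(A,C))$ are isomorphic to $\Hom(A\otimes B,C)$. So a ring with a Hom-representation is left commutative. Our main result is that there is no other obstruction.

\begin{mtheorem}\label{main}
A ring $R$ has a Hom-representation if and only if it is left commutative. In this case, for every uncountable cardinal $\kappa\ge|R|$, the groups can be chosen reduced, torsion-free and of cardinality $\kappa$.
\end{mtheorem}

Thus there are groups $G_r$ indexed by the real numbers which add under $\oplus$ and multiply under $\Hom$ exactly as their indices do. Non-associative examples arise from any additive map $\partial$ on a commutative associative ring, by taking $\partial(a)b$ as the new product. For $\Hom$ alone we obtain a complete description.

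\begin{corollary}\label{magma}
Let $M$ be a set with a binary operation. There are pairwise non-isomorphic groups $G_a$ $(a\in M)$ with $\Hom(G_a,G_b)\cong G_{ab}$ for all $a,b\in M$ if and only if $M$ is left commutative.
\end{corollary}

\begin{corollary}\label{decide}
Consider finite systems of conditions $S\cong T$ and $S\not\cong T$, where $S,T$ are expressions formed from unknowns by means of $\Hom$. It is decidable whether such a system has a solution in abelian groups.
\end{corollary}

Here are two special cases. We write $\End G$ for the ring and for its additive group.

\begin{corollary}\label{examples}
\begin{enumerate}
\item For every map $f$ from a set $M$ to itself there are pairwise non-isomorphic groups $G_a$ $(a\in M)$ with $\End G_a\cong G_{f(a)}$. Hence the isomorphism types of $G,\End G,\End\End G,\dots$ can be eventually periodic with any given preperiod and period.
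\item For every $n\ge1$ there is a group $G\cong\End G$ such that, for positive integers $i,j$, we have $G^i\cong G^j$ if and only if $i\equiv j \pmod n$.
\end{enumerate}
\end{corollary}

The additive half of Theorem \ref{main} belongs to the tradition of Corner's realization theorem \cite{C1}; see \cite{GT}, and see \cite{Tr} for representations of semigroups by products. Corner \cite{C2} obtained the congruence in Corollary \ref{examples}(ii) without the condition $G\cong\End G$. That method prescribes the ring $\End G$ first and then finds $G$. It does not apply directly when the Hom-groups are themselves among the unknowns.

For the single equation $G\cong\End G$ there are the $E$-rings, which exist in arbitrarily large cardinalities \cite{DMV}. G\"obel and Shelah \cite{GS} constructed solutions with non-commutative endomorphism ring from a diamond principle, and G\"obel, Herden and Shelah \cite{GHS} did so in ZFC. Every idempotent $e\in R$ gives such a solution in Theorem \ref{main}, because $G_e$ has the summand $G_0\oplus G_0\ne0$. We take from \cite{GS} the plan of starting with a skeleton of $\lambda$-terms and arranging that all homomorphisms are polynomials.

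In logic, the law \eqref{lc} is known to axiomatize the isomorphisms that hold in all models of the simply typed $\lambda$-calculus \cite{BL}. That is a statement about identities. Theorem \ref{main} concerns arbitrary, possibly circular, systems of relations, solved in the one category of abelian groups. For reflexive objects in abstract models of the linear $\lambda$-calculus see \cite{Hi,ZG}.

Section \ref{skel} sets up the calculus and Section \ref{trace} constructs its trace. Sections \ref{tools} and \ref{constr} turn the calculus into groups. The only substantial result quoted in the proof of Theorem \ref{main} is the existence of rigid systems, Theorem \ref{rigid}. Until the end of that proof, $R$ is a fixed left commutative ring.

\section{Skeletons via $\boldsymbol\lambda$-calculus}\label{skel}

\subsection{Discussion}

Elements of $G_{ab}$ have to act additively on $G_a$. We therefore use $\lambda$-terms in which each bound variable occurs exactly once. An element of $R$ may be a product, or a sum, in many ways, so each operation symbol records the decomposition it refers to. Symbols that refer to different decompositions will not cancel.

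\subsection{Typed linear terms}

The elements of $R$ are called {\em types}. We fix infinitely many {\em variables} of each type, and a set $V$ of {\em indeterminates}, each of which has a type. Terms are defined as follows.
\begin{enumerate}
\item A variable or an indeterminate of type $a$ is a term of type $a$.
\item If $u$ has type $ab$, $v$ has type $a$, and they have no free variable in common, then $u\cdot_{a,b}v$ is a term of type $b$.
\item If $u$ has type $b$ and $y$ is a free variable of $u$ of type $a$, then $\lambda_{a,b}\,y.u$ is a term of type $ab$, in which $y$ is bound.
\item Let $i\in\{1,2\}$. If $u$ has type $a_i$, then $\iota^i_{a_1,a_2}u$ is a term of type $a_1+a_2$. If $u$ has type $a_1+a_2$, then $\pi^i_{a_1,a_2}u$ is a term of type $a_i$.
\end{enumerate}
We identify terms that differ in the names of bound variables. Each free variable of a term occurs once. Indeterminates may be repeated and are never bound. A term is {\em closed} if it has no free variable. We usually omit the subscripts.

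\subsection{Reduction of terms}

In each of the following rules {\em all displayed operation symbols must carry the same subscripts}.
\begin{equation}\label{rules}
\begin{array}{lll}
(\beta)& (\lambda y.u)\cdot v\red u[y:=v],\\[2pt]
(\eta)& \lambda y.(u\cdot y)\red u,\\[2pt]
(\gamma)& \pi^i\iota^ju\red u\ \text{ if }i=j,\qquad \pi^i\iota^ju\red0\ \text{ if }i\ne j,\\[2pt]
(\delta)& \iota^1\pi^1u\red u-\iota^2\pi^2u.
\end{array}
\end{equation}
The last two are Leavitt's relations \cite{Le}. A {\em step} applies a rule to a subterm and expands the result linearly. It replaces a term by a formal integer combination of terms with the same type, the same free variables and the same multiset of indeterminates. A term is {\em irreducible} if it admits no step.

The {\em size} of a term is the pair (number of operation symbols, number of symbols $\iota^1$), ordered lexicographically. A step produces only terms of smaller size. The next lemma is the usual diamond argument, as in \cite{Be}.

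\begin{lemma}\label{free}
Fix a type and a set of free variables. The free abelian group on the corresponding terms, modulo the steps, is free with basis the irreducible terms.
\end{lemma}

\begin{proof}
Put $\nf(t)=t$ if $t$ is irreducible. Otherwise choose a step $t\red\sum\pm t_k$ and put $\nf(t)=\sum\pm\nf(t_k)$. It suffices to show, by induction on the size, that this does not depend on the step.

Two steps with no operation symbol in common can be carried out in either order with the same result, as no rule copies a subterm within a summand. Two different steps with a common symbol occur in one of the subterms
\begin{equation}\label{overlap}
(\lambda y.(u\cdot y))\cdot v,\qquad \lambda y.((\lambda z.u)\cdot y),\qquad \pi^i\iota^1\pi^1u,\qquad \iota^1\pi^1\iota^ju.
\end{equation}
In the first case both steps give $u\cdot v$, and in the second both give $\lambda z.u$. In the third case both lead, after at most one more step, to $\pi^1u$ if $i=1$ and to $0$ if $i=2$. In the fourth they lead to $\iota^1u$ if $j=1$ and to $0$ if $j=2$.
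\end{proof}

\subsection{The skeleton and its substitutions}

\begin{definition}
Let $L(a)$ be the group of Lemma \ref{free} for the closed terms of type $a$. The family $L=(L(a))_{a\in R}$ is the {\em skeleton} over $V$. Let $C(a,b)$ be the corresponding group for the terms of type $b$ that contain no indeterminate and have exactly one free variable, which is of type $a$. For a subring $K\subseteq\Q$ we write $KL(a)=K\otimes L(a)$ and $KC(a,b)=K\otimes C(a,b)$.
\end{definition}

A step remains a step in any context and after any substitution. Hence application is a biadditive map $L(ab)\times L(a)\to L(b)$. Likewise the groups $C(a,b)$ form a category under substitution, in which the identity $1_a$ is a variable of type $a$. By $(\gamma)$ and $(\delta)$, the maps $\iota^i,\pi^i$ exhibit $L(a_1+a_2)$ as $L(a_1)\oplus L(a_2)$.

The groups $KL(a)$ are graded by the degree in each indeterminate. Suppose we assign to each indeterminate an element of $\Q L$ of the same type. Replacing every occurrence and expanding multilinearly gives linear maps $\sigma:\Q L(a)\to\Q L(a)$. We call $\sigma$ a {\em substitution}. It commutes with application and with all $\iota^i,\pi^i$.

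\begin{observation}\label{fresh}
Let $x$ be an indeterminate of type $a$ and $K\subseteq\Q$ a subring. Then $q\mapsto q\cdot x$ is a bijection from the elements of $KL(ab)$ in which $x$ does not occur onto the elements of $KL(b)$ that are homogeneous of degree $1$ in $x$.
\end{observation}

\begin{proof}
By $(\beta)$ and $(\eta)$ the inverse is $u\mapsto\lambda y.u[x:=y]$.
\end{proof}

\section{The trace of a skeleton}\label{trace}

The aim of this section is the following result.

\begin{theorem}\label{tr}
There are additive maps $\tr:C(a,a)\to R$ $(a\in R)$ such that $\tr(1_a)=a$, and $\tr(fg)=\tr(gf)$ for all $f\in C(a,b)$, $g\in C(b,a)$.
\end{theorem}

We draw a term as a graph, as in \cite{ZG}, join its output to its input, and reduce. Closing up a diagram to get a conjugacy invariant is a familiar device; compare \cite{BM}. If only closed loops remain, we want to multiply their types. Since $R$ is not associative, we must know how to bracket the product. This information will be carried by a preorder.

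\subsection{Nets}

A {\em node} is labelled by an operation symbol and has typed ports according to the following table.
\[
\begin{array}{c|c|c|c}
\text{symbol}&\text{main input}&\text{main output}&\text{side port}\\ \hline
\cdot_{a,b}&ab&b&\text{input of type }a\\
\lambda_{a,b}&b&ab&\text{output of type }a\\
\iota^i_{a_1,a_2}&a_i&a_1+a_2&\text{none}\\
\pi^i_{a_1,a_2}&a_1+a_2&a_i&\text{none}
\end{array}
\]
A {\em diagram} consists of finitely many nodes and {\em wires}. The wires match the outputs bijectively with inputs of the same type. In addition there may be {\em loops}, that is, typed wires without ends.

Declare the wires at the two main ports of a node to be equivalent. The classes of the equivalence relation so generated are the {\em spines}. Thus a spine is a loop, a cycle through some nodes, or a path from the side port of a $\lambda$-node to the side port of an application node. Each node lies on exactly one spine, the one through its main ports.

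\begin{definition}
A {\em net} is a diagram with a preorder $\le$ on its spines such that
\begin{equation}\label{side}
\alpha\le\sigma\ \text{ whenever $\alpha$ starts or ends at the side port of a node on $\sigma$.}
\end{equation}
Isomorphic nets are identified. A spine $\alpha$ {\em hangs on} a spine $\sigma\ne\alpha$ if for all spines $\tau\ne\alpha$ we have
\[
\tau\not\le\alpha\qquad\text{and}\qquad(\alpha\le\tau\iff\sigma\le\tau).
\]
\end{definition}

When we {\em identify} two spines, we pass to the preorder generated by the old one. When we {\em delete} a spine, we restrict the preorder.

\begin{observation}\label{hang}
Let $\alpha$ hang on $\sigma$.
\begin{enumerate}
\item If two spines other than $\alpha$ are identified, then $\alpha$ hangs on the image of $\sigma$. This identification commutes with the deletion of $\alpha$.
\item If $\rho\ne\alpha$ and $\rho\le\sigma$, then identifying $\alpha$ with $\rho$ gives the same preordered set as deleting $\alpha$.
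\end{enumerate}
\end{observation}

\begin{proof}
After identifying $\rho_1$ and $\rho_2$, the relation $\tau\le\tau'$ holds if and only if it held before, or we had $\tau\le\rho_i$ and $\rho_j\le\tau'$ for some $i,j$. This gives (i). For (ii), let $\tau,\tau'\ne\alpha$. Then $\tau\not\le\alpha$, and $\alpha\le\tau'$ implies $\rho\le\sigma\le\tau'$. So no new relation arises.
\end{proof}

\subsection{Reduction of nets}

Each step acts on two nodes with the same subscripts, the main output of the first being wired to the main input of the second. Let $\sigma$ be their spine. To {\em remove} the pair means to erase both nodes and the wire between them, and to join the wire entering the main input of the first to the wire leaving the main output of the second. A wire joined to itself becomes a loop.

\begin{itemize}
\item[$(\beta)$] The first node is a $\lambda$-node and the second an application node. Remove the pair, and join the two wire ends at their side ports. The spines at these ports are thereby concatenated, or closed up if they coincide. Identify them in the preorder.
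\item[$(\eta)$] The first node is an application node and the second a $\lambda$-node. Their side ports are joined by a wire $\alpha$, and {\em the spine $\alpha$ hangs on $\sigma$}. Remove the pair and delete $\alpha$.
\item[$(\gamma)$] The nodes are $\iota^j,\pi^i$ in this order. Remove the pair if $i=j$. If $i\ne j$, the result is $0$.
\item[$(\delta)$] The nodes are $\pi^1,\iota^1$ in this order. The result is $N'-N''$, where in $N'$ the pair is removed and in $N''$ it is replaced by $\pi^2,\iota^2$.
\end{itemize}
Steps $(\gamma)$ and $(\delta)$ do not change the preordered set of spines. All steps preserve \eqref{side}. They decrease the size, which is defined as for terms.

A net without nodes is a {\em tree} if $\le$ is a partial order with a greatest element, and the elements above any given one form a chain. In a tree we define the value of each loop recursively. If $\sigma$ has type $d$ and immediate predecessors $\alpha_1,\dots,\alpha_m$, then
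\[
|\sigma|=|\alpha_1|\bigl(|\alpha_2|(\cdots(|\alpha_m|\,d)\cdots)\bigr).
\]
By \eqref{lc} this does not depend on the order of the $\alpha_k$. The value of the tree is the value of its greatest element. (Rooted trees are the standard basis of free left commutative algebras; see \cite{DL}.)

\begin{proposition}\label{theta}
There is a function $\theta$ from nets to $R$ with the following properties.
\begin{enumerate}
\item If $N$ is a tree, then $\theta(N)$ is its value. For every other irreducible net $\theta(N)=0$.
\item For every step $N\red\sum\pm N_k$ we have $\theta(N)=\sum\pm\theta(N_k)$.
\item $\theta(N)$ is additive as a function of the type of any one loop.
\item Let a loop $\alpha$ of type $c$ hang on a loop $\sigma$ of type $d$ in $N$. Let $N'$ arise by deleting $\alpha$ and giving $\sigma$ the type $cd$. Then $\theta(N)=\theta(N')$.
\end{enumerate}
\end{proposition}

\begin{proof}
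Define $\theta$ by (i) on irreducible nets, and by (ii) for one chosen step on each reducible net. We prove (ii)--(iv) together by induction on the size.

For (ii) we compare two different steps on $N$. A node takes part in at most two steps, one through each main port. So there are three cases.

{\em Case 1: The steps have no node in common.} The side spine of an $(\eta)$-step contains no node and has both ends at the nodes of that step, so the other step does not touch it. It continues to hang, by Observation \ref{hang}(i) if the other step is $(\beta)$, and trivially otherwise. Hence each step is still available after the other. The two orders give the same combination of nets, again by Observation \ref{hang}(i). The induction hypothesis applies.

{\em Case 2: The steps share exactly one node.} Then three consecutive nodes of a spine $\sigma$ form one of the patterns \eqref{overlap}. For the last two patterns the calculation of Lemma \ref{free} applies, as the preorder is not affected. For the first two patterns the two steps give the same diagram. Let $\alpha$ be the side spine of the $(\eta)$-step, and let $\rho$ be the spine at the side port of the remaining node. Then $\rho\ne\alpha$, and $\rho\le\sigma$ by \eqref{side}. The $(\eta)$-step deletes $\alpha$, while the $(\beta)$-step identifies $\alpha$ with $\rho$. By Observation \ref{hang}(ii) the preorders agree too.

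{\em Case 3: The steps share both nodes.} Then these nodes form a cycle $\sigma$. Suppose they are $\lambda_{c,d}$ and $\cdot_{c,d}$, with side spine $\alpha$. The $(\beta)$-step turns $\alpha$ and $\sigma$ into loops of types $c$ and $d$, with $\alpha$ hanging on $\sigma$. The $(\eta)$-step deletes $\alpha$ and turns $\sigma$ into a loop of type $cd$. The values agree by (iv) for smaller nets.

Otherwise the nodes are $\iota^1_{a_1,a_2}$ and $\pi^1_{a_1,a_2}$. Let $N_a$ be the net in which $\sigma$ is replaced by a loop of type $a$. The $(\gamma)$-step gives $N_{a_1}$. The $(\delta)$-step, followed by a $(\gamma)$-step, gives $N_{a_1+a_2}-N_{a_2}$. The values agree by (iii) for smaller nets. This proves (ii).

The available steps do not depend on the types of the loops. So (iii) follows from (ii) and induction if $N$ is reducible. If $N$ is irreducible, it follows from (i) and biadditivity.

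In (iv), the nets $N$ and $N'$ admit the same steps. To see this, let $\alpha'$ be a spine that is not a loop. Then $\alpha'\not\le\alpha$, and $\alpha\le\alpha'$ implies $\sigma\le\alpha'$. Hence deleting $\alpha$ does not affect whether $\alpha'$ hangs on a given spine with nodes. No step identifies or deletes a loop. By Observation \ref{hang}(i), corresponding steps therefore lead to nets related in the same way as $N$ and $N'$, and we use (ii) and induction. Finally let $N$ and $N'$ be irreducible. One is a tree if and only if the other is. In that case $\alpha$ is a minimal element and an immediate predecessor of $\sigma$. Listing it last in the formula for $|\sigma|$ shows that the values agree.
\end{proof}

\subsection{From terms to nets}

\begin{proof}[Proof of Theorem \ref{tr}]
Let $t$ be a term of type $a$ without indeterminates, whose only free variable has type $a$. Its syntax tree has a node for each operation symbol and a wire for each subterm, directed towards the root. In $u\cdot v$, the wire of $u$ enters the main input and the wire of $v$ enters the side port. Let the wire of each bound variable start at the side port of its binder. Join the wire of $t$ to the wire of its free variable. Equip the resulting diagram with the {\em least} preorder satisfying \eqref{side}, and call this net $\hat t$. Put $\tr(t)=\theta(\hat t)$.

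We claim that a step $t\red\sum\pm t_k$ of terms induces a step $\hat t\red\sum\pm\hat t_k$ of nets. For the underlying diagrams this is clear, so only the preorders need attention. Steps $(\gamma)$ and $(\delta)$ change neither the spines nor the generating relations \eqref{side}.

For $(\eta)$, the wire $\alpha$ of the bound variable is a spine without nodes. The only generating relation that involves it is $\alpha\le\sigma$, where $\sigma$ is the spine of the two nodes. So $\alpha$ hangs on $\sigma$, and deleting it leaves the least preorder.

Now consider a $(\beta)$-step $t\red t'$ at the subterm $(\lambda y.u)\cdot v$, with its two nodes on the spine $\sigma$. Let $\rho$ be the spine obtained by joining the wires of $v$ and $y$. The preorder after the step is generated by the generating relations of $\hat t'$ together with $\rho\le\sigma$. Follow the syntax tree of $u[y:=v]$ from the root of $v$ up to its own root, whose wire lies on $\sigma$. At each node we either stay on a spine, or pass through a side input to a spine that is above the previous one by \eqref{side}. Thus $\rho\le\sigma$ already holds in $\hat t'$. This proves the claim.

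By Proposition \ref{theta}(ii), $\tr$ is well defined on $C(a,a)$. The net of $1_a$ is a single loop of type $a$, so $\tr(1_a)=a$. For terms $f$ and $g$, the unreduced composites $fg$ and $gf$ have the same diagram, hence the same net. So $\tr(fg)=\tr(gf)$, and this extends biadditively.
\end{proof}

\section{Tools for the main construction}\label{tools}

Fix an uncountable cardinal $\kappa\ge|R|$. We shall choose $V$ and countably many substitutions so that every linear map respecting their kernels is given by application.

We use the following case of Corner's theorem on fully rigid systems \cite{C3}, which rests on a construction of Shelah \cite{Sh}; see also \cite{GT}.

\begin{theorem}\label{rigid}
Let $\kappa$ be an infinite cardinal and $I$ a set with $|I|\le\kappa$. There are $\Q$-vector spaces $W_a$ $(a\in I)$ of dimension $\kappa$, with subspaces $W_a^r$ $(r<5)$, having the following property. A linear map $W_a\to W_c$ that sends $W_a^r$ into $W_c^r$ for all $r<5$ is zero if $a\ne c$, and is a scalar if $a=c$.
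\end{theorem}

Take $I=R$. Choose disjoint bases $B_a$ of the spaces $W_a$, and linear maps $P_r:W_a\to W_a$ with kernel $W_a^r$. Choose a set $\Omega\subseteq{}^\omega2$ of cardinality $\aleph_1$ and a countably infinite subset $\Omega_0$. Put
\[
V=\{x_{k,e}: k\in\Omega,\ a\in R,\ e\in B_a\},
\]
where $x_{k,e}$ has type $a$ if $e\in B_a$. Then each $\Q L(a)$ has dimension $\kappa$. The indeterminates with first index $k$ form the {\em block} $k$. Only finitely many blocks occur in an element of $\Q L(a)$.

An {\em assignment} $\bv$ is a family of linear maps $W_a\to\Q L(a)$ $(a\in R)$. For example, each block defines the assignment $\bx_k$ with $\bx_k(e)=x_{k,e}$. We write $[\bx_k:=\bv]$ for the substitution that sends each $x_{k,e}$ to $\bv(e)$ and fixes the other blocks.

For each $m\ge1$ choose $m$ blocks in $\Omega_0$ and an assignment $\bu_m$ which maps each $B_a$ onto the set of those elements of $L(a)$ that involve only these blocks. An assignment is {\em admissible} if it is one of
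\[
\bx_k,\qquad 2\bx_k,\qquad \bx_k\circ P_r\qquad(k\in\Omega,\ r<5),
\]
or arises from some $\bu_m$ by an injective renaming of its $m$ blocks. An admissible assignment involves finitely many blocks. Every element of $L(a)$ is of the form $\bv(e)$ with $\bv$ admissible and $e\in B_a$. The set $\mathcal A_0$ of admissible assignments that involve only blocks from $\Omega_0$ is countable.

The next lemma is the Hewitt--Marczewski--Pondiczery density argument.

\begin{lemma}\label{dense}
There are substitutions $\sigma_p$, indexed by the primes, with the following properties.
\begin{enumerate}
\item If $H\subseteq\Omega$ is finite and $\bv_k\in\mathcal A_0$ for $k\in H$, then for some $p$ we have $\sigma_p\circ\bx_k=\bv_k$ for all $k\in H$.
\item Each $\sigma_p$ fixes infinitely many blocks elementwise.
\item For each $v\in\Q L(a)$ there is an integer $n>0$ such that $n\sigma_p(v)\in L(a)$ for all $p$.
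\end{enumerate}
\end{lemma}

\begin{proof}
Given $m<\omega$, a map $h:{}^m2\to\mathcal A_0$ and a finite set $F\subseteq\Omega_0$, consider the substitution that fixes the blocks in $\Omega_0\setminus F$ and replaces every other $\bx_k$ by $h(k{\restriction}m)$. Enumerate these countably many substitutions by the primes. Then (ii) holds. For (i), take $F=H\cap\Omega_0$ and choose $m$ such that the restrictions $k{\restriction}m$ $(k\in H)$ are distinct.

It suffices to check (iii) for an indeterminate $x_{k,e}$. Its images have the form $\bv(e)$ with $\bv$ admissible. The only denominators that can appear are those in the coordinates of the five vectors $P_r(e)$.
\end{proof}

\begin{mlemma}\label{poly}
Let $\varphi:\Q L(a)\to\Q L(b)$ be a linear map such that, for every prime $p$, $\sigma_p(v)=0$ implies $\sigma_p(\varphi(v))=0$. Then there is $q\in\Q L(ab)$ with $\varphi(v)=q\cdot v$ for all $v$.
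\end{mlemma}

\begin{proof}
{\em Step 1.} Let $\bv$ be admissible, let $w\in W_a$, and suppose that the block $k$ occurs neither in $\bv$ nor in $\varphi(\bv(w))$. We claim that
\begin{equation}\label{subst}
\varphi(\bv(w))=\varphi(\bx_k(w))\,[\bx_k:=\bv].
\end{equation}
Let $H$ be the finite set of blocks other than $k$ that occur in $\bv$, in $\varphi(\bv(w))$ or in $\varphi(\bx_k(w))$. Choose an injective renaming $\rho$ of $H$ into $\Omega_0$. By Lemma \ref{dense}(i), some $\sigma_p$ acts as $\rho$ on the blocks in $H$ and replaces $\bx_k$ by $\rho\circ\bv$. Then $\sigma_p$ annihilates $\bv(w)-\bx_k(w)$, hence also its image under $\varphi$. This says that the two sides of \eqref{subst} have the same image under $\rho$. Since $\rho$ is an injective renaming, they are equal.

{\em Step 2.} Adjoin an auxiliary block $\by$ of new indeterminates $y_e$. Fix $w\in W_a$. As $\Omega$ is uncountable, there is $k\in\Omega\setminus\Omega_0$ which occurs in none of the elements $\varphi(\bx_l(w))$ with $l\in\Omega_0$. Put
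\[
q_w(\by)=\varphi(\bx_k(w))\,[\bx_k:=\by].
\]
By \eqref{subst} we have $\varphi(\bx_l(w))=q_w(\bx_l)$ for all $l\in\Omega_0$. Given an admissible $\bv$, choose $l\in\Omega_0$ occurring in none of $q_w$, $\bv$ and $\varphi(\bv(w))$. Applying \eqref{subst} with $l$ in place of $k$, we get
\begin{equation}\label{qw}
\varphi(\bv(w))=q_w(\bv)\qquad\text{for all admissible }\bv.
\end{equation}

{\em Step 3.} We use \eqref{qw} for assignments built from a block $l$ that does not occur in the finitely many $q_w$ under consideration. Taking $\bv=\bx_l$ shows that $w\mapsto q_w$ is linear. Taking $\bv=2\bx_l$ gives $q_w(2\by)=2q_w(\by)$, so $q_w$ is homogeneous of total degree $1$ in $\by$. By Observation \ref{fresh} it is uniquely a finite sum $\sum_e q_{w,e}\cdot y_e$, where $q_{w,e}\in\Q L(cb)$ for $e\in B_c$. Thus we have a linear map
\[
\Phi:W_a\longrightarrow\bigoplus_{c\in R}\Q L(cb)\otimes W_c,\qquad \Phi(w)=\sum_e q_{w,e}\otimes e .
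\]
If $w\in W_a^r$, then $\bv=\bx_l\circ P_r$ gives $q_w(\by\circ P_r)=0$, that is, $(1\otimes P_r)\Phi(w)=0$. Hence $\Phi(W_a^r)\subseteq\bigoplus_c\Q L(cb)\otimes W_c^r$.

Choose a basis of each $\Q L(cb)$. The coordinates of $\Phi$ are then linear maps $W_a\to W_c$ respecting the five subspaces. By Theorem \ref{rigid} they vanish for $c\ne a$ and are scalars for $c=a$. Evaluating at one vector $w\ne0$ shows that only finitely many of the scalars are non-zero. So there is $q\in\Q L(ab)$ with $\Phi(w)=q\otimes w$ for all $w$.

Now \eqref{qw} reads $\varphi(\bv(w))=q\cdot\bv(w)$. Every element of $L(a)$ has the form $\bv(w)$, and the lemma follows.
\end{proof}

\section{Constructing Hom-representations}\label{constr}

We mark the kernel of $\sigma_p$ by infinite divisibility by $p$, in the classical way. Let $\Zp$ be the localization of $\Z$ at $p$, and put
\[
G_a=\{v\in\Q L(a):\ \sigma_p(v)\in\Zp L(a)\text{ for all primes }p\}.
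\]
By Lemma \ref{dense}(iii), $G_a$ spans $\Q L(a)$. So it is torsion-free of cardinality $\kappa$. Since $L(a)$ is free, $\bigcap_np^n\Zp L(a)=0$. Division by $p$ does not affect the conditions at the other primes. Hence
\begin{equation}\label{div}
\bigcap_{n<\omega}p^nG_a=G_a\cap\Ker\sigma_p .
\end{equation}
By Lemma \ref{dense}(i), on any given element some $\sigma_p$ acts as an injective renaming. So the kernels intersect in $0$, and $G_a$ is reduced.

\begin{lemma}\label{hom}
For all $a,b\in R$ we have $G_{a+b}\cong G_a\oplus G_b$, and application induces an isomorphism $G_{ab}\to\Hom(G_a,G_b)$.
\end{lemma}

\begin{proof}
Application and the maps $\iota^i,\pi^i$ commute with each $\sigma_p$ and preserve $\Zp L$. So they restrict to the groups $G_a$. This gives the first assertion, and also the homomorphism $G_{ab}\to\Hom(G_a,G_b)$. The latter is injective by Observation \ref{fresh}, because every indeterminate of type $a$ has a non-zero multiple in $G_a$.

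Let $\varphi:G_a\to G_b$ be a homomorphism. By \eqref{div}, its linear extension satisfies the hypothesis of Main Lemma \ref{poly}. So $\varphi(v)=q\cdot v$ for some $q\in\Q L(ab)$, and it remains to show that $q\in G_{ab}$.

Fix a prime $p$. By Lemma \ref{dense}(ii) there is an indeterminate $x$ of type $a$ that is fixed by $\sigma_p$ and does not occur in $\sigma_p(q)$. Choose $n>0$ with $nx\in G_a$. Since $x$ itself satisfies the condition at $p$, we may take $n$ prime to $p$. Then
\[
n\,\sigma_p(q)\cdot x=\sigma_p(\varphi(nx))\in\Zp L(b).
\]
Observation \ref{fresh}, applied to $K=\Zp$ and to $K=\Q$, yields $\sigma_p(q)\in\Zp L(ab)$.
\end{proof}

\begin{lemma}\label{noniso}
If $G_a\cong G_b$, then $a=b$.
\end{lemma}

\begin{proof}
By Lemma \ref{hom} an isomorphism and its inverse are given by elements $q\in G_{ab}$ and $q'\in G_{ba}$. Choose indeterminates $x$ and $x'$ of types $a$ and $b$ that occur in neither $q$ nor $q'$. Then
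\[
q'\cdot(q\cdot x)=x\qquad\text{and}\qquad q\cdot(q'\cdot x')=x'.
\]
Fix a prime $p$. Let $\varepsilon$ be the substitution sending all indeterminates to $0$. Put $q_p=\varepsilon\sigma_p(q)$ and $q'_p=\varepsilon\sigma_p(q')$. These elements have coefficients in $\Zp$ and contain no indeterminates.

Apply the substitution that fixes $x,x'$ and agrees with $\varepsilon\sigma_p$ on all other indeterminates. It shows that the displayed equations also hold for $q_p$ and $q'_p$. Reading $x$ and $x'$ as variables, we obtain
\[
f=q_p\cdot x\in\Zp C(a,b),\qquad g=q'_p\cdot x'\in\Zp C(b,a)
\]
with $gf=1_a$ and $fg=1_b$. Tensor the trace of Theorem \ref{tr} with $\Zp$. Then
\[
1\otimes a=\tr(gf)=\tr(fg)=1\otimes b\quad\text{in }\Zp\otimes R.
\]
So for each prime $p$ the element $a-b$ is annihilated by an integer prime to $p$. Hence $a=b$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
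The necessity of \eqref{lc} was shown in the introduction. For a left commutative ring $R$, the groups $G_a$ are reduced and torsion-free of cardinality $\kappa$. They form a Hom-representation by Lemmas \ref{hom} and \ref{noniso}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{magma}]
Necessity follows as for rings. If $M$ is left commutative, so is the ring $\Z M$ with basis $M$. Restrict a Hom-representation of $\Z M$ to $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decide}]
A solution determines an equivalence relation on the finite set of subexpressions of the system, namely isomorphism of their values. We can try all equivalence relations in turn. So it suffices to decide the following question. Given a finite set $D$ and a set $\mathcal T$ of triples from $D$, are there pairwise non-isomorphic groups $G_c$ $(c\in D)$ with $\Hom(G_c,G_d)\cong G_{d'}$ for all $(c,d,d')\in\mathcal T$?

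Let $N$ be the commutative monoid with generators $l_c,e_c$ $(c\in D)$ and relations $l_ce_d=e_{d'}$ for $(c,d,d')\in\mathcal T$. We claim that the groups exist if and only if the $e_c$ are pairwise distinct in $N$. This is decidable, since the word problem for finitely presented commutative monoids is; see \cite{MM}.

Suppose that the groups exist. Assign to a word $l_{c_1}\cdots l_{c_m}e_d$ the isomorphism type of $\Hom(G_{c_1}\otimes\dots\otimes G_{c_m},G_d)$, which for $m=0$ is that of $G_d$. The relations preserve both the shape of such a word and this type. So the $e_c$ are distinct.

Conversely, if they are distinct, define $n*n'=l_cn'$ if $n=e_c$, and $n*n'=n'$ if $n$ is none of the $e_c$. This operation on $N$ is left commutative, and $e_c*e_d=e_{d'}$ for $(c,d,d')\in\mathcal T$. Apply Corollary \ref{magma}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
For (i), apply Corollary \ref{magma} to the left commutative operation $ab=f(b)$. For (ii), apply Theorem \ref{main} to $R=\Z/n\Z$ and take $G=G_1$.
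\end{proof}

\begin{remark}
Theorem \ref{main} remains true if $(R,+)$ is only a cancellative commutative semigroup, since the product and the law \eqref{lc} extend to the group of differences. Cancellation cannot simply be dropped. Take $\{0,1,2\}$ with $a+b=\max(a,b)$, with $2\cdot2=1$, and with all other products $0$. This product is biadditive and left commutative. In a Hom-representation, $G_1\cong\End G_2$ would be the additive group of a ring with unit, hence a direct summand of $\End G_1\cong G_0$. As $G_1\oplus G_1\cong G_1$, this would force $G_0\cong G_0\oplus G_1\cong G_1$.
\end{remark}

\end{document}
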